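\documentclass[a4paper,leqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\swapnumbers
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exem}[theo]{Example}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\rm(\arabic*)}
\newcommand{\an}{\mathrm{an}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\Kb}{\overline K}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\Ot}{\widetilde\Omega}
\newcommand{\Db}{\overline D}
\newcommand{\KK}{\mathbb K}
\newcommand{\one}{\mathbf 1}

\title{Arithmetic intersection theory over arbitrary adelic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

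\begin{document}

\begin{abstract}
Chen and Moriwaki proved that local intersection numbers are integrable over an adelic curve which satisfies a countability hypothesis. We determine what happens without it. Their statement becomes false, already over the algebraic closure of $\mathbb C(t)$, and we give a necessary and sufficient condition for it to hold. We then construct a canonical intersection theory over every adelic curve, by showing that a stably measurable metric family is equivalent to an essentially unique family defined over a countable subfield.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Over a number field, the height of a projective variety is a sum of local intersection numbers indexed by the places \cite{BGS,Zh}. When the places form a measure space, as in Nevanlinna theory or in Moriwaki's theory of heights over finitely generated fields \cite{Mo}, the sum becomes an integral, and the existence of the height is a question of measure theory. Gubler \cite{Gu} defined heights over $M$-fields under the assumption that the local heights are integrable. Chen and Moriwaki \cite{CM21} proved this integrability in their framework of adelic curves \cite{CM20}.

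Let us recall their result. Let $S=(K,(\Omega,\mathcal A,\nu),\phi)$ be an adelic curve, $X$ be a projective $K$-scheme of dimension $d$, and $\Db_0,\dots,\Db_d$ be integrable adelic Cartier divisors on $X$ which intersect properly. By \cite[Theorem B (2)]{CM21}, the \emph{local intersection function}
\[\omega\longmapsto(\Db_0\cdots\Db_d)_\omega\]
is $\nu$-integrable, under the following hypothesis.
\begin{itemize}
\item[(H)] The $\sigma$-algebra $\mathcal A$ is discrete, or $K$ has a countable subfield which is dense in every completion $K_\omega$.
\end{itemize}
This hypothesis, or a stronger one, has been kept in later work, notably in the Hilbert--Samuel formula of \cite{CM24} and in the extension to singular metrics by Cai and Gubler \cite{CG}. It already fails for the standard adelic structure on $\overline{\mathbb C(t)}$. Uncountable fields have been approached by changing the objects. S\'edillot \cite{Se} replaces measurability by topological conditions. Destic, Hultberg and Szachniewicz \cite{DHS} define intersection numbers over globally valued fields for line bundles obtained by approximation from algebraically defined ones. The purpose of this article is to treat the measurable metric families of \cite{CM20} themselves, over an arbitrary adelic curve.

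One cannot simply delete (H). Over $\overline{\mathbb C(t)}$ there is a semi-positive adelic metric family on $\mathcal O_{\mathbb P^1}(1)$ whose local intersection function is not measurable (Example~\ref{ex:Ct}). At each place the metric is modified inside a small disc. The discs move in such a way that a given point meets them only over a negligible set, while the intersection number detects all of them. This suggests that one should first remove the part of a metric family which no point detects. We show that this can always be done, and in only one way.

We need some terminology. Extend the non-Archimedean absolute values to $K(T)$ by Gauss's lemma, with $|T|=e^{-1}$. The algebraic points of $X$ and of $X_{K(T)}$ are called \emph{test points}. An adelic metric family is \emph{stable} if it is measurable at every test point. Two families are \emph{equivalent} if they agree almost everywhere at each test point. A stable family is \emph{of countable type} if it is almost everywhere pulled back from the algebraic closure of a single countable subfield of $K$. Finally, a set of non-trivial non-Archimedean places, contained in a set of finite measure, is \emph{phantom} if each $a\in K^\times$ has absolute value $1$ almost everywhere on it. Phantom sets are negligible, for instance, for function fields of curves over any constant field and for their algebraic extensions.

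\begin{theoA}
Let $S$ be an arbitrary adelic curve and $X$ be a projective $K$-scheme of dimension $d$.
\begin{enumerate}
\item Every stable adelic Cartier divisor $\Db=(D,g)$ is equivalent to a divisor $\Db^\sharp=(D,g^\sharp)$ of countable type, which is unique up to a negligible set of places. This operation is additive and commutes with pull-backs. It preserves integrability and semi-positivity.
\item Let $\Db_0,\dots,\Db_d$ be integrable stable adelic Cartier divisors which intersect properly. Then $\omega\mapsto(\Db_0^\sharp\cdots\Db_d^\sharp)_\omega$ is $\nu$-integrable. Its integral $(\Db_0\cdots\Db_d)_S$ is symmetric and multi-linear. It is the only number which depends only on the equivalence classes of the $\Db_i$ and which, for divisors of countable type, is the integral of the local intersection function. If $S$ is proper, it depends only on the associated adelic line bundles and satisfies the projection formula.
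\item If every phantom set is negligible, then every adelic Cartier divisor is stable. If $K$ has a countable subfield dense in every $K_\omega$, or if $\nu$ is a sum of point masses, then moreover $\Db^\sharp=\Db$ almost everywhere.
\end{enumerate}
\end{theoA}

The stability condition cannot be dropped. On a suitable proper adelic curve whose places form a phantom set, an invariant intersection pairing on all integrable adelic divisors would contradict the Banach--Tarski theorem (Example~\ref{ex:BT}). As an application of Theorem A, the Hilbert--Samuel formula extends to every proper adelic curve over an algebraically closed field (Corollary~\ref{cor:HS}). We also construct a proper adelic structure on $\mathbb C$ itself, with Northcott's property on finitely generated subfields, over which Theorem A applies to all integrable adelic line bundles (Proposition~\ref{prop:C}).

Our second result determines when the statement of Chen and Moriwaki holds literally, with no modification of the metrics. Measurability is understood here up to negligible sets. Let $\Kb$ be an algebraic closure of $K$. A subset $Z$ of a set of finite measure is \emph{evasive} if one can attach to each $\omega\in Z$ an extension of $|\cdot|_\omega$ to $\Kb$ and a non-empty open disc $\Delta_\omega\subset\Kb$, in such a way that $\{\omega\in Z:a\in\Delta_\omega\}$ is negligible for every $a\in\Kb$.

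\begin{theoB}
Let $S$ be an arbitrary adelic curve.
\begin{enumerate}
\item The following conditions are equivalent.
\begin{enumerate}[label=\rm(\alph*)]
\item On every projective $K$-scheme, the local intersection function of properly intersecting integrable adelic Cartier divisors is $\nu$-integrable.
\item This holds on $\mathbb P^1_K$.
\item Every evasive set is $\nu$-measurable.
\end{enumerate}
\item All adelic line bundles on all projective $K$-schemes are stable and of countable type if and only if every evasive set is negligible.
\item A field $K$ satisfies {\rm(a)} for all its adelic structures parametrized by $[0,1]$ with Lebesgue measure if and only if $\operatorname{card}K<\operatorname{add}(\mathcal N)$. Here $\operatorname{add}(\mathcal N)$ is the least number of Lebesgue null sets whose union is not null.
\end{enumerate}
\end{theoB}

Each alternative in (H) implies (c) at once. For fields of cardinality $\aleph_1$, the property in (3) is independent of ZFC.

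We now describe the method. Let $F\subset\Kb$ be a countable algebraically closed subfield. By theorems of Poineau \cite{Po} and Ben Yaacov \cite{BY}, the projection from the Berkovich space over $\Kb$ to that over $F$ has a canonical continuous section. Restricting a metric along this section gives a metric $R_F\varphi$ defined over $F$. It is semi-positive when $\varphi$ is, and it is determined by countably many test points. At each place, $R_F\varphi$ converges uniformly along increasing sequences of subfields. Dominated convergence then forces $R_F\varphi$ to become almost everywhere constant when $F$ is large, and this reduces the problem to the countable case treated in \cite{CM21}.

Two ideas come from elsewhere. Descent to small subfields by means of the canonical section is Poineau's method for studying sequences in Berkovich spaces \cite{Po}. Theorem A (1) is an analogue of the theorem of Lewis (see \cite{Ed}) that a weakly measurable map into a weakly compactly generated Banach space is weakly equivalent to a strongly measurable one. In this analogy the operators $R_F$ play the role of a projectional skeleton \cite{Ku}, and our counterexamples imitate the classical map $t\mapsto e_t\in\ell^2([0,1])$. In our situation the Banach space varies with the place, and the positivity of the metrics has to be preserved. We consider only continuous metrics on projective schemes, and do not treat the singular metrics of \cite{CG}.

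The text has four sections. The first fixes the notation and states the results that we use. The second is local and constructs the operators $R_F$. The third proves the descent theorem and constructs the global intersection number. The last one contains the proof of Theorem B and the examples.

\section{Reminder and preliminaries}

\subsection{Coverings and measurability}\label{sec:cov}

We fix an adelic curve $S=(K,(\Omega,\mathcal A,\nu),\phi)$, that is, a family $(|\cdot|_\omega)_{\omega\in\Omega}$ of absolute values on $K$ such that $\omega\mapsto\ln|a|_\omega$ is integrable for each $a\in K^\times$. It is \emph{proper} if all these integrals vanish. As in \cite{CM21}, the Archimedean absolute values extend the usual one on $\mathbb Q$. We write $\Omega_\infty$, $\Omega_\fin$ and $\Omega_0$ for the sets of Archimedean, non-Archimedean and trivial places. The first two are measurable, but $\Omega_0$ need not be.

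For an algebraic extension $M/K$, let $\Omega_M$ be the set of pairs formed by a place $\omega$ and an extension of $|\cdot|_\omega$ to $M$. Its $\sigma$-algebra is generated by the projection to $\Omega$ and the functions $w\mapsto|a|_w$, $a\in M$. It carries a natural measure with direct image $\nu$, which defines an adelic curve $S\otimes_KM$, proper when $S$ is. We use the following consequence of integration along the fibres (\cite[\S3.4]{CM20}, \cite[Lemma 4.1.11]{CM21}). It does not involve the measure, so it holds for any measurable family of absolute values.

\begin{lemm}\label{lem:desc}
For algebraic extensions $M\subset M'$, a function on $\Omega_M$ is measurable if and only if its pull-back to $\Omega_{M'}$ is measurable.
\end{lemm}

Two coverings will be used. The first is $\Ob=\Omega_{\Kb}$. The group $G=\operatorname{Aut}(\Kb/K)$ acts transitively on its fibres over $\Omega$. For the second, extend each $\omega\in\Omega_\fin$ to $K(T)$ by
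\begin{equation}\label{eq:gauss}
\Big|\sum a_iT^i\Big|_\omega=\max_i|a_i|_\omega e^{-i}.
\end{equation}
Let $\KK$ be an algebraic closure of $\Kb(T)$, and let $\Ot$ be the covering of $\Omega_\fin$ attached to $\KK/K(T)$. The extensions of \eqref{eq:gauss} to $\Kb(T)$ are conjugate under $G$, so they are given by the same formula. Hence $\Ot$ is also the covering of $\Ob_\fin$ attached to $\KK/\Kb(T)$. When $w\in\Ot$ is given, $v$ and $\omega$ denote its images in $\Ob$ and $\Omega$.

A subset of $\Omega$ is \emph{negligible} if it is contained in a set of measure zero. A property holds \emph{almost everywhere} on $\Omega$, $\Ob$ or $\Ot$ if it holds over the complement of a negligible subset of $\Omega$. A function is \emph{$\nu$-measurable} if it is almost everywhere equal to a measurable function, and a set is $\nu$-measurable if its indicator function is. Lemma~\ref{lem:desc} remains true for $\nu$-measurable functions.

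\subsection{Metrics and local intersection numbers}\label{sec:loc}

In this subsection $k$ is a complete valued field and $X$ is a projective $k$-scheme of dimension $d$. Metrics are continuous and are written additively. The difference $\varphi-\psi$ of two metrics on the same line bundle is the function $\ln(|\cdot|_\psi/|\cdot|_\varphi)$ on $X^\an$, so a larger metric has a larger Green function. The supremum norm is denoted by $\|\cdot\|$.

If $s_1,\dots,s_r$ generate $L^{\otimes m}$ and $\lambda_j\in\mathbb R$, the \emph{Fubini--Study metric}
\[\frac1m\max_j\,(\ln|s_j|+\lambda_j)\]
on $L$ is defined by $|\ell|^{-m}=\max_je^{\lambda_j}|s_j/\ell^{\otimes m}|$. A metric on an ample line bundle is semi-positive if and only if it is a uniform limit of such metrics (see \cite[\S\S2.2--2.3]{CM20} and \cite[\S5]{BE}). One may take the $\lambda_j$ rational, and the $s_j$ defined over any dense subfield over which $X$ and $L$ are defined. A metric is \emph{integrable} if it is a difference of semi-positive metrics on ample line bundles.

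Let $D_0,\dots,D_d$ be Cartier divisors which intersect properly, and let $\varphi_i$ be an integrable metric on $\mathcal O(D_i)$. We write $I(\varphi_0,\dots,\varphi_d)$ for the local intersection number $(\Db_0\cdots\Db_d)$ of \cite[\S\S3.5, 3.6, 3.9]{CM21}. It is symmetric and multi-linear. If $\Db_d=(0,f)$, it is the integral of $f$ against the mixed Monge--Amp\`ere measure of $\varphi_0,\dots,\varphi_{d-1}$.

It is also invariant under complete valued extensions $k'/k$. For non-trivially valued $k$ this is \cite[Proposition 3.8.9, Remark 3.8.10]{CM21}. For trivially valued $k$ the number is defined through $k(T)$, and it suffices to extend both $k(T)$ and $k'$ to $k'(T)$.

\begin{lemm}\label{lem:lip}
Write $\mathcal O(D_i)=L_i'\otimes L_i''^{\vee}$ with $L_i'$ and $L_i''$ ample. Suppose that $\varphi_i$ and $\psi_i$ are differences of a semi-positive metric on $L_i'$ and one on $L_i''$. Then
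\[|I(\varphi_0,\dots,\varphi_d)-I(\psi_0,\dots,\psi_d)|\leqslant C\sum_{i=0}^d\|\varphi_i-\psi_i\|,\]
where $C$ depends only on the intersection numbers of the $L_i'$ and $L_i''$.
\end{lemm}

\begin{proof}
Change one metric at a time. At the $i$-th step the difference is the integral of $\varphi_i-\psi_i$ against an alternating sum of $2^d$ positive Monge--Amp\`ere measures. Their masses add up to the degree of $\prod_{j\ne i}c_1(L_j'\otimes L_j'')$.
\end{proof}

\subsection{Adelic line bundles}

From now on $X$ is a projective $K$-scheme of dimension $d$. A \emph{metric family} on a line bundle $L$ consists of a metric $\varphi_\omega$ on $L_\omega$ for each $\omega\in\Omega$. A \emph{function family} is a metric family on $\mathcal O_X$. A \emph{reference family} on $L=L'\otimes L''^\vee$ is a difference of two families $\frac1m\max_j\ln|s_j|$ on the ample bundles $L'$ and $L''$, with sections defined over $K$.

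Let $X_v^\an$ be the analytification of $X$ over the completion $\Kb_v$, for $v\in\Ob$. The space $X_\omega^\an$ is its quotient by the stabilizer of $v$ in $G$ (see \cite[Corollary 1.3.6]{Be}). We may therefore regard metric families as $G$-invariant families indexed by $\Ob$.

\begin{defi}
A \emph{test point} is an element $P$ of $X(\Kb)$ or of $X(\KK)$. It defines a point $P_w\in X_v^\an$ for each $w$ in $\Ob$ (where $v=w$) or in $\Ot$, respectively. For a function family $u$, let $u(P)$ be the function $w\mapsto u(P_w)$.
\end{defi}

\begin{defi}\label{def:adelic}
Let $\varphi$ be a metric family on $L$, let $\psi$ be a reference family, and put $u=\varphi-\psi$. We call $\varphi$ \emph{dominated} if $\|u\|_\omega$ is bounded by an integrable function. We call it \emph{measurable} if the following conditions hold.
\begin{enumerate}[label=\rm(M\arabic*)]
\item The function $u(P)$ is $\nu$-measurable for each $P\in X(\Kb)$.
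\item Give $K$ the trivial absolute value. Let $\xi\in X^\an$ be an absolute value $e^{-t\operatorname{ord}}$, with $t\in\mathbb Q_{\geqslant0}$, on the function field of a curve in $X$. Then $\omega\mapsto u_\omega(\xi)$ is $\nu$-measurable on $\Omega_0$, for the induced $\sigma$-algebra.
\end{enumerate}
The family is \emph{adelic} if it is dominated and measurable. It is \emph{stable} if it is dominated and $u(P)$ is $\nu$-measurable for every test point $P$. It is \emph{integrable} if, for some decomposition $L=L'\otimes L''^\vee$ with $L'$ and $L''$ ample, each $\varphi_\omega$ is a difference of semi-positive metrics on $L'_\omega$ and $L''_\omega$. Two families $\varphi$ and $\varphi'$ on $L$ are \emph{equivalent} if $(\varphi-\varphi')(P)=0$ almost everywhere, for each test point $P$.
\end{defi}

These notions do not depend on $\psi$ (see \cite[\S6.1]{CM20}), and we apply them to Cartier divisors through $\mathcal O(D)$. Adelic and integrable families are those of \cite[Definitions 4.1.9, 4.2.1]{CM21}, except that we allow exceptional negligible sets. We use the theorem of Chen and Moriwaki in the following form.

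\begin{theo}[{\cite[Theorems 4.2.9, 4.2.11]{CM21}}]\label{th:CM}
Suppose that $K$ is countable. Let $D_0,\dots,D_d$ intersect properly, and let each $\mathcal O(D_i)$ carry a difference of two semi-positive measurable metric families on ample line bundles. Then the local intersection function is $\nu$-measurable. It is integrable if these families are also dominated.
\end{theo}

\section{Restriction of metrics to a subfield}

\subsection{The canonical section}

Let $k$ be a complete non-Archimedean field, possibly trivially valued. For ultrametric normed spaces $V$ and $W$ over $k$, the \emph{tensor seminorm} of $z\in V\otimes_kW$ is the infimum of $\max_j\|a_j\|\|c_j\|$ over all expressions $z=\sum a_j\otimes c_j$. It does not change when $V$ or $W$ is embedded isometrically in a larger space \cite[Lemme 3.1]{Po}.

A finite family $(c_j)$ of non-zero vectors is \emph{$\alpha$-orthogonal} if $\|\sum\lambda_jc_j\|\geqslant\alpha\max_j|\lambda_j|\|c_j\|$ for all $\lambda_j\in k$. For each $0<\alpha<1$, a finite-dimensional space has an $\alpha$-orthogonal basis \cite[\S1.2.6]{CM20}. For such a family in $W$ one has
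\begin{equation}\label{eq:tens}
\alpha\max_j\|a_j\|\|c_j\|\leqslant\Big\|\sum a_j\otimes c_j\Big\|\leqslant\max_j\|a_j\|\|c_j\|.
\end{equation}
For the first inequality, replace $W$ by the span of the $c_j$ and apply the coordinate forms.

\begin{theo}[Poineau {\cite[\S3]{Po}}, Ben Yaacov \cite{BY}]\label{th:mult}
If $k$ is algebraically closed and $E_1$, $E_2$ are valued extensions of $k$, then the tensor seminorm on $E_1\otimes_kE_2$ is multiplicative.
\end{theo}

Let $k\subset k'$ be complete algebraically closed non-Archimedean fields, $Y$ be a projective $k$-scheme, and $p:Y_{k'}^\an\to Y^\an$ be the projection. For $x\in Y^\an$, the tensor seminorm on $\mathscr H(x)\otimes_kk'$ defines a point $\sigma(x)\in p^{-1}(x)$. Let $s=\sum s_j\otimes c_j$ be a local section over $k'$ of a line bundle which is defined and metrized over $k$, with $(c_j)$ an $\alpha$-orthogonal family in $k'$. By \eqref{eq:tens},
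\begin{equation}\label{eq:sigma}
\alpha\max_j|c_j|\,|s_j|(x)\leqslant|s|(\sigma(x))\leqslant\max_j|c_j|\,|s_j|(x).
\end{equation}
Thus $x\mapsto|s|(\sigma(x))$ is a locally uniform limit of continuous functions, and $\sigma$ is continuous. The definition of the tensor seminorm also gives
\begin{equation}\label{eq:peak}
|s|(y)\leqslant|s|(\sigma(p(y)))\qquad(y\in Y_{k'}^\an).
\end{equation}

For a continuous function $u$ on $Y_{k'}^\an$, put $Ru=u\circ\sigma\circ p$. The operator $R$ is linear, preserves the order and does not increase the norm. It is a projection onto the functions pulled back from $Y^\an$. For a line bundle $L$ on $Y$ and a metric $\varphi$ on $L_{k'}$, put $R\varphi=\psi+R(\varphi-\psi)$, where $\psi$ is any metric pulled back from $L$. This does not depend on $\psi$.

\begin{prop}\label{prop:sp}
If $L$ is ample and $\varphi$ is semi-positive, then $R\varphi$ is the pull-back of a semi-positive metric on $L$, and $R\varphi\geqslant\varphi$.
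\end{prop}

\begin{proof}
Since $R$ does not increase distances, we may suppose that $\varphi=\frac1m\max_i(\ln|s_i|+\lambda_i)$. The inequality follows from \eqref{eq:peak}. Write $s_i=\sum_js_{ij}\otimes c_j$ with one $\alpha$-orthogonal family $(c_j)$. The sections $s_{ij}$ generate $L^{\otimes m}$. By \eqref{eq:sigma}, $R\varphi$ is at distance at most $|\ln\alpha|/m$ from
\[\frac1m\max_{i,j}\,(\ln|s_{ij}|+\ln|c_j|+\lambda_i).\]
It remains to let $\alpha$ tend to $1$.
\end{proof}

\subsection{Admissible subfields}

We return to the adelic curve $S$. Fix a countable subfield $K_0\subset K$ over which $X$ and the finitely many line bundles, divisors and reference families under consideration are defined.

\begin{defi}
An \emph{admissible field} is the algebraic closure in $\Kb$ of a countable subfield of $K$ containing $K_0$. A test point is \emph{defined over} an admissible field $F$ if it belongs to $X(F)$ or to $X(\overline{F(T)})$.
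\end{defi}

Admissible fields are countable and stable under $G$. Every countable subset of $\Kb$ lies in one, and an increasing countable union of admissible fields is admissible. Only countably many test points are defined over a given $F$, and each test point is defined over some $F$.

Let $F_v$ be the closure of $F$ in $\Kb_v$. It is algebraically closed. We write $X_{F,v}^\an$ for the analytification over $F_v$ of the model $X_F$. For non-Archimedean $v$, let $R_F$ be the operator $R$ attached to $F_v\subset\Kb_v$. For Archimedean $v$ one has $F_v=\Kb_v=\mathbb C$, and $R_F$ is the identity. The construction commutes with the action of $G$. Hence $R_F$ transforms metric families over $S$ into metric families over $S$.

\begin{lemm}\label{lem:galois}
If $L$ is ample and $\varphi_\omega$ is semi-positive, then $(R_F\varphi)_\omega$ is semi-positive over $K_\omega$.
\end{lemm}

\begin{proof}
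We may suppose $\omega$ non-Archimedean. Choose $v$ above $\omega$. By Proposition~\ref{prop:sp}, $(R_F\varphi)_v$ is within $\varepsilon$ of a Fubini--Study metric given by sections over $\Kb$. By Galois invariance, we may add all conjugates of these sections over $K_\omega$, with the same constants $\lambda_j$, and stay within $\varepsilon$.

Let $s^{(1)},\dots,s^{(r)}$ be the conjugates of one section, repeated according to the inseparable degree of its field of definition. Their elementary symmetric functions $e_1,\dots,e_r$ are defined over $K_\omega$. The Newton polygon gives $\max_i\ln|s^{(i)}|=\max_i\frac1i\ln|e_i|$. So the approximating metric is a Fubini--Study metric over $K_\omega$.
\end{proof}

\begin{prop}\label{prop:test}
Let $F$ be an admissible field.
\begin{enumerate}
\item If $P$ is a test point defined over $F$, then $(R_Fu)(P_w)=u(P_w)$ for every $w$ and every continuous function $u$ on $X_v^\an$.
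\item For each $w\in\Ot$, the points $P_w$ with $P\in X(\overline{F(T)})$ have dense image in $X_{F,v}^\an$. If $v\in\Ob$ is non-trivial on $F$, then $X(F)$ is dense in $X_{F,v}^\an$. Both statements also hold with $\Kb$ in place of $F$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We may suppose $v$ non-Archimedean. Put $E=\overline{F(T)}$, and let $\widehat E$ be its completion for $w$. It suffices to show that the seminorm induced by $w$ on $B=E\otimes_F\Kb$ coincides with the seminorm $w'$ induced by the tensor seminorm of $\widehat E\otimes_{F_v}\Kb_v$. Indeed, $P_w$ is then equal to $\sigma(p(P_w))$.

The ring $B$ is a domain because $F$ is algebraically closed. It is algebraic over $\Kb[T]$, so each of its non-zero ideals contains a non-zero element of $\Kb[T]$. It follows that $B$ embeds in $\KK$. By Theorem~\ref{th:mult}, $w'$ is multiplicative. The powers of $T$ are orthogonal over $F_v$, so \eqref{eq:tens} shows that $w'$ is given by \eqref{eq:gauss} on $\Kb[T]$. Hence $w'$ has zero kernel and extends to an absolute value on the compositum $E\Kb$. It agrees with $w$ on $\Kb(T)$ and on $E$.

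The extension $E\Kb/\Kb(T)$ is normal, so $w=w'\circ\tau$ for one of its automorphisms $\tau$. This automorphism maps $E$ onto $E$, and it does so isometrically because $w=w'$ on $E$. On $B$ it acts as $\tau|_E\otimes1$, so it preserves the tensor seminorm. Therefore $w=w'$.

(2) Over an algebraically closed field with a non-trivial absolute value, rational points are dense in the analytification. In the non-Archimedean case this is a standard consequence of Robinson's model completeness theorem \cite{Ro}. In the Archimedean case it follows from Noether normalization. Apply this to $(F,v)$, and to $(E,w)$ followed by the surjective projection to $X_{F,v}^\an$.
\end{proof}

Let $\mathscr E_F$ be the set of differences of two Fubini--Study metrics on the same ample line bundle on $X_F$, given by sections over $F$ and rational constants. This set is countable, and each of its elements defines a function on $X_{F,v}^\an$ for every $v\in\Ob$. These functions form a $\mathbb Q$-vector lattice which contains the rational constants and separates points. By the Stone--Weierstrass theorem, $\mathscr E_F$ is dense in $C(X_{F,v}^\an)$.

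\begin{prop}\label{prop:chain}
Let $F$ be the union of an increasing sequence $(F_n)$ of admissible fields, and let $u\in C(X_v^\an)$. Then $\|R_{F_n}u-R_Fu\|_v$ tends to $0$.
\end{prop}

\begin{proof}
The functions $R_{F_n}R_Fu$ and $R_{F_n}u$ are pulled back from $X_{F_n,v}^\an$, and they agree at the test points defined over $F_n$. By Proposition~\ref{prop:test} they are equal. Choose $e\in\mathscr E_F$ with $\|R_Fu-e\|_v\leqslant\varepsilon$. For large $n$ one has $e\in\mathscr E_{F_n}$, and then
\[\|R_{F_n}u-e\|_v=\|R_{F_n}(R_Fu-e)\|_v\leqslant\varepsilon.\qedhere\]
\end{proof}

\section{Global intersection number}

\subsection{Stable metric families}

\begin{lemm}\label{lem:approx}
Let $F$ be admissible and $u$ be a function family. Suppose that one of the following conditions holds.
\begin{enumerate}[label=\rm(\alph*)]
\item $u(P)$ is $\nu$-measurable for all test points $P$ defined over $F$.
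\item $u(P)$ is $\nu$-measurable for all $P\in X(F)$, and $u$ vanishes at the places which are trivial on $F$.
\end{enumerate}
Then $v\mapsto\|R_Fu-e\|_v$ is $\nu$-measurable on $\Ob$ for each $e\in\mathscr E_F$. There are $\nu$-measurable maps $v\mapsto e_{n,v}$ from $\Ob$ to the discrete set $\mathscr E_F$ such that $\|R_Fu-e_{n,v}\|_v\leqslant1/n$. Moreover $(R_Fu)(P)$ is $\nu$-measurable for every test point $P$.
\end{lemm}

\begin{proof}
For $e\in\mathscr E_F$ and any test point $P$, the function $e(P)$ is measurable, since it is built from finitely many functions $\ln|a|_w$.

The set of places which are non-trivial on $F$ is measurable. On this set, Proposition~\ref{prop:test} gives
\[\|R_Fu-e\|_v=\sup_{P\in X(F)}|u(P_v)-e(P_v)|,\]
a countable supremum of $\nu$-measurable functions. On the complement, the same formula holds after pull-back to $\Ot$, with $P$ running over $X(\overline{F(T)})$. Its terms are $\nu$-measurable there under either hypothesis. The first assertion now follows from Lemma~\ref{lem:desc}.

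Enumerate $\mathscr E_F$, and let $e_{n,v}$ be its first element within $1/n$ of $(R_Fu)_v$. This is a $\nu$-measurable choice. Finally $(R_Fu)(P_w)=\lim_ne_{n,v}(P_w)$ for every test point $P$.
\end{proof}

\begin{defi}
A set $Z\subset\Omega_\fin\setminus\Omega_0$ is \emph{phantom} if it is contained in a set of finite measure and if, for each $a\in K^\times$, the set $\{\omega\in Z:|a|_\omega\ne1\}$ is negligible.
\end{defi}

\begin{prop}\label{prop:stable}
\begin{enumerate}
\item A stable family is adelic.
\item Let $u$ be an adelic function family. There is a countable union $\Phi$ of phantom sets such that, if $\Phi$ is $\nu$-measurable, then $\one_{\Omega\setminus\Phi}\,u$ is stable.
\end{enumerate}
In particular, if all phantom sets are negligible, then every adelic family is stable.
\end{prop}

\begin{proof}
(1) Only (M2) has to be checked. By continuity we may suppose $t>0$. Fix an absolute value $w_0$ on $\KK$ which is trivial on $K$ and satisfies $|T|=e^{-1}$. Let $z$ be a uniformizer for $\xi$. The map $z\mapsto T^t$ embeds $K(z)$ isometrically in $(\KK,w_0)$. Since $\KK$ is algebraically closed, it extends to an isometric embedding of the function field of the curve. So $\xi$ is induced by a test point $P$ and by $w_0$. The map $\omega\mapsto(\omega,w_0)$ from $\Omega_0$ to $\Ot$ is measurable, and (M2) follows.

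(2) Let $h\geqslant\|u\|$ be integrable. The set $A=\{h>0\}$ is $\sigma$-finite, so it carries a finite measure $\nu'$ with the same null sets as $\nu$. For admissible $F$, let $A_F$ be the measurable set of places in $A$ which are trivial on $F$. Since countably many admissible fields lie in a single one, there is an $F$ which minimizes $\nu'(A_F)$. Then $A_F\setminus A_{F'}$ is negligible for all $F'\supset F$. Consequently $\Phi=A_F\setminus\Omega_0$ is a countable union of phantom sets.

Suppose that $\Phi$ is $\nu$-measurable, so that $A_F\cap\Omega_0$ is too. Write
\[\one_{\Omega\setminus\Phi}\,u=u_1+u_0,\qquad u_1=\one_{\Omega\setminus A_F}\,u,\quad u_0=\one_{A_F\cap\Omega_0}\,u.\]
Both terms satisfy (M1). Let $P\in X(\KK)$ be defined over $F'\supset F$. The family $u_1$ satisfies condition (b) of Lemma~\ref{lem:approx} for $F'$. Hence $u_1(P)=(R_{F'}u_1)(P)$ is $\nu$-measurable.

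For $u_0$, choose a finite extension $M$ of $K(T)$ with $P\in X(M)$. The absolute value \eqref{eq:gauss} is the same for all $\omega\in\Omega_0$, and it has finitely many extensions $w_1,\dots,w_r$ to $M$. Over $\Omega_0$, the condition $w|_M=w_j$ is measurable, as it can be tested on finitely many elements of $M$. The point $\xi_j\in X^\an$ defined by $P$ and $w_j$ is either a closed point or a point as in (M2). Therefore (M1) and (M2) show that $u_0(P)$ is $\nu$-measurable.
\end{proof}

\subsection{Descent to a countable subfield}

\begin{defi}
A stable family $\varphi$ is \emph{of countable type} if $R_F\varphi=\varphi$ almost everywhere for some admissible $F$, and hence for all larger ones. Equivalently, for some $F$, the metric $\varphi_v$ is pulled back from $X_{F,v}^\an$ almost everywhere.
\end{defi}

\begin{theo}\label{th:descent}
Let $\varphi$ be a stable metric family. There is an admissible field $F$ such that, for every admissible $F'\supset F$, one has $R_{F'}\varphi=R_F\varphi$ almost everywhere. The family $\varphi^\sharp:=R_F\varphi$ is of countable type and equivalent to $\varphi$. These two properties determine it up to a negligible set.
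\end{theo}

\begin{proof}
After subtracting a reference family, we may suppose that $\varphi=u$ is a function family. Let $h\geqslant\|u\|$ be integrable. By Lemma~\ref{lem:approx}, each $R_Fu$ is stable, and $\|R_Fu\|\leqslant h$.

Let $F\subset F'$. The family $R_Fu-R_{F'}u$ is stable and fixed by $R_{F'}$. By Lemma~\ref{lem:approx} with $e=0$ and by Lemma~\ref{lem:desc}, its norm is a $\nu$-measurable function on $\Omega$. We may therefore put
\[\delta(F,F')=\int_\Omega\|R_Fu-R_{F'}u\|_\omega\,\nu(\mathrm d\omega).\]

\textbf{Step 1.} For each $\varepsilon>0$ there is an $F$ such that $\delta(F,F')\leqslant\varepsilon$ for all $F'\supset F$. Otherwise there would be an increasing sequence $(F_n)$ with $\delta(F_n,F_{n+1})>\varepsilon$ for all $n$. By Proposition~\ref{prop:chain}, the sequence $R_{F_n}u$ converges uniformly at each place. So the integrand of $\delta(F_n,F_{n+1})$ tends to $0$ everywhere. It is bounded by $2h$, and dominated convergence gives a contradiction.

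\textbf{Step 2.} Let $F_n$ be given by Step 1 for $\varepsilon=1/n$, and let $F$ contain all the $F_n$. For $F'\supset F$ and all $n$,
\[\delta(F,F')\leqslant\delta(F_n,F)+\delta(F_n,F')\leqslant2/n.\]
Hence $R_{F'}u=R_Fu$ almost everywhere. A given test point $P$ is defined over some $F'\supset F$. Then $u(P)=(R_{F'}u)(P)=u^\sharp(P)$ almost everywhere.

\textbf{Step 3.} Let $u'$ be of countable type and equivalent to zero. Choose $F$ with $R_Fu'=u'$ almost everywhere. Outside one negligible set, $u'$ vanishes at all of the countably many test points defined over $F$. Proposition~\ref{prop:test} gives $u'=0$ almost everywhere. This proves the uniqueness.
\end{proof}

\begin{coro}\label{cor:sharp}
The operation $\varphi\mapsto\varphi^\sharp$ is additive. It commutes with pull-back by morphisms of projective $K$-schemes and with algebraic extensions of $K$. It preserves integrability. If $L$ is ample and $\varphi$ is semi-positive, then $\varphi^\sharp$ is semi-positive, and it is the least family of countable type which is almost everywhere greater than or equal to $\varphi$.
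\end{coro}

\begin{proof}
Sums, pull-backs and algebraic extensions preserve stability, equivalence and countable type. So the first two assertions follow from uniqueness.

If $\varphi=\varphi'-\varphi''$ with $\varphi'$ and $\varphi''$ semi-positive, then $\varphi^\sharp=R_F\varphi'-R_F\varphi''$ for large $F$. Both terms are semi-positive by Lemma~\ref{lem:galois}, which requires no measurability. If $\varphi$ is semi-positive, then so is $\varphi^\sharp$, and $\varphi^\sharp\geqslant\varphi$ by Proposition~\ref{prop:sp}. If $\chi\geqslant\varphi$ is of countable type, then $\chi=R_F\chi\geqslant R_F\varphi=\varphi^\sharp$ almost everywhere, for large $F$.
\end{proof}

\subsection{Integrability of local intersection numbers}

Let $D_0,\dots,D_d$ intersect properly, and let $\varphi_i$ be a dominated integrable metric family on $\mathcal O(D_i)=L_i'\otimes L_i''^\vee$. Choose a reference family $\psi_i$ for this decomposition, and enlarge $K_0$ so that all the algebraic data are defined over it. We write $I_\omega(\varphi)$ for $I(\varphi_{0,\omega},\dots,\varphi_{d,\omega})$.

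The function $I_\omega(\psi)$ is integrable, by Theorem~\ref{th:CM} over $K_0$ and the invariance under valued extensions. Lemma~\ref{lem:lip} gives
\begin{equation}\label{eq:dom}
|I_\omega(\varphi)|\leqslant|I_\omega(\psi)|+C\sum_i\|\varphi_i-\psi_i\|_\omega.
\end{equation}
Thus $I_\omega(\varphi)$ is always bounded by an integrable function, and only its measurability is in question.

\begin{theo}\label{th:int}
If $\varphi_0,\dots,\varphi_d$ are of countable type, then $\omega\mapsto I_\omega(\varphi)$ is $\nu$-integrable.
\end{theo}

\begin{proof}
Choose $F$ with $R_F\varphi_i=\varphi_i$ almost everywhere, for all $i$. Let $\Psi_i$ be the countable set of differences of Fubini--Study metrics on $L'_i$ and $L''_i$, given by sections over $F$ and rational constants. Write $\varphi_i=\varphi_i'-\varphi_i''$ with $\varphi_i'$ and $\varphi_i''$ semi-positive. Then $\varphi_i=R_F\varphi_i'-R_F\varphi_i''$ almost everywhere. By Proposition~\ref{prop:sp}, $\varphi_{i,v}$ is almost everywhere a uniform limit of elements of $\Psi_i$.

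For $\chi\in\Psi_i$ one has $\chi-\psi_i\in\mathscr E_F$. So $v\mapsto\|\varphi_i-\chi\|_v$ is $\nu$-measurable by Lemma~\ref{lem:approx}. Enumerate $\Psi=\prod_i\Psi_i$. Let $\chi^{(n)}(v)$ be the first element of $\Psi$ whose components are within $1/n$ of the $\varphi_{i,v}$. This map is defined almost everywhere on $\Ob$ and is $\nu$-measurable.

Restricting the absolute values of $S\otimes_K\Kb$ to $F$ gives an adelic curve $S_F$, with countable field $F$ and parameter space $\Ob$. A fixed $\chi\in\Psi$ consists of differences of semi-positive measurable families over $S_F$. By Theorem~\ref{th:CM}, $v\mapsto I_v(\chi)$ is measurable outside a null set. In fact it is measurable everywhere, since these families are measurable without exceptional set, which is the setting of \cite[Theorem 4.2.9]{CM21}. By \S\ref{sec:loc}, it does not matter whether $I_v(\chi)$ is computed over $F_v$ or over $\Kb_v$. Lemma~\ref{lem:lip} now gives
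\[I_\omega(\varphi)=I_v(\varphi)=\lim_{n\to\infty}I_v(\chi^{(n)}(v))\]
almost everywhere. So the pull-back of $I_\omega(\varphi)$ to $\Ob$ is $\nu$-measurable. We conclude by Lemma~\ref{lem:desc} and \eqref{eq:dom}.
\end{proof}

\subsection{Multi-heights}

\begin{defi}
For integrable stable adelic Cartier divisors $\Db_0,\dots,\Db_d$ which intersect properly, we put
\[(\Db_0\cdots\Db_d)_S:=\int_\Omega(\Db_0^\sharp\cdots\Db_d^\sharp)_\omega\,\nu(\mathrm d\omega).\]
\end{defi}

\begin{proof}[Proof of Theorem A]
Part (1) is Theorem~\ref{th:descent} together with Corollary~\ref{cor:sharp}.

In (2), the integrability is Theorem~\ref{th:int}. Symmetry and multi-linearity follow from the local properties and the additivity of $\sharp$. The characterization holds because each equivalence class has an essentially unique representative of countable type, and this representative is integrable.

Suppose that $S$ is proper. A principal divisor $\widehat{\operatorname{div}}(f)$ is of countable type. By \cite[Proposition 3.5.5]{CM21}, a local intersection number at $v$ which involves it is $-\sum a_x\ln|f(x)|_v$. Here $\sum a_xx$ is the intersection cycle of the other divisors on $X_{\Kb}$. This has integral zero by the product formula. So the global number depends only on the adelic line bundles. The projection formula is obtained by integrating the local one, as in the proof of \cite[Theorem 4.4.9]{CM21}, since $(f^*\varphi)^\sharp=f^*(\varphi^\sharp)$ for a morphism $f$.

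The first assertion of (3) is Proposition~\ref{prop:stable}. If a countable subfield is dense in every $K_\omega$, each non-trivial place is non-trivial on it, so phantom sets are negligible. Moreover $F_v=\Kb_v$ for large $F$, so that $R_F$ is the identity. Suppose finally that $\nu$ is a sum of point masses. A phantom set contains no point of positive mass, so it is negligible. Two equivalent families agree at every point of positive mass, by Proposition~\ref{prop:test} (2) for $\Kb$. Since $\varphi$ and $\varphi^\sharp$ agree outside a $\sigma$-finite set, they agree almost everywhere.
\end{proof}

The following application shows that the number we have defined also governs the growth of linear series. By Corollary~\ref{cor:sharp}, it does not change when $K$ is replaced by $\Kb$.

\begin{coro}\label{cor:HS}
Suppose that $S$ is proper and that $K$ is algebraically closed. Let $X$ be integral, $L$ be ample, and $\varphi$ be a stable semi-positive metric family on $L$. Equip $H^0(X,L^{\otimes n})$ with the supremum norms of $n\varphi^\sharp$, and let $\eta_n$ be a generator of its determinant. Then $\omega\mapsto\ln\|\eta_n\|_{\omega,\det}$ is $\nu$-integrable, and
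\[\lim_{n\to\infty}\ -\frac{(d+1)!}{n^{d+1}}\int_\Omega\ln\|\eta_n\|_{\omega,\det}\,\nu(\mathrm d\omega)=\big((L,\varphi)^{d+1}\big)_S.\]
\end{coro}

\begin{proof}
For a countable field and a family which is adelic, this is the Hilbert--Samuel theorem of \cite{CM24}. Choose $F$ with $\varphi^\sharp=R_F\varphi$. By Proposition~\ref{prop:sp}, $\varphi^\sharp$ is the pull-back of a semi-positive dominated family $\varphi_F$ over the proper adelic curve $S_F$. Replace it by a semi-positive reference family on a suitable null set. The approximation in Lemma~\ref{lem:approx} then shows that $\varphi_F$ is measurable over $S_F$. The two self-intersection numbers agree by \S\ref{sec:loc}.

It remains to compare the determinant norms, and by the product formula we may take $\eta_n$ defined over $F$. There is nothing to prove at Archimedean places. At the other places, write a section as $s=\sum s_j\otimes c_j$, with $s_j$ defined over $F_\omega$ and $(c_j)$ $\alpha$-orthogonal. By \eqref{eq:sigma} and the triangle inequality,
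\[\alpha\max_j|c_j|\,\|s_j\|\leqslant\|s\|\leqslant\max_j|c_j|\,\|s_j\|.\]
Comparing with \eqref{eq:tens} and letting $\alpha$ tend to $1$, we see that the supremum norm over $K_\omega$ is the tensor seminorm. By \eqref{eq:tens} again, an $\alpha$-orthogonal basis $(b_1,\dots,b_r)$ over $F_\omega$ remains $\alpha$-orthogonal over $K_\omega$. Over both fields, the determinant norm of $b_1\wedge\dots\wedge b_r$ lies between $\alpha^r\prod\|b_i\|$ and $\prod\|b_i\|$. So the two determinant norms agree.
\end{proof}

\section{Measurability of the local intersection function}

\subsection{Evasive sets}

\begin{defi}
Let $Z\subset\Omega$ be contained in a set of finite measure. We say that $Z$ is \emph{evasive} if one can choose, for each $\omega\in Z$, a place $v(\omega)\in\Ob$ above $\omega$ and a disc
\[\Delta_\omega=\{z\in\Kb:|z-c_\omega|_{v(\omega)}<\rho_\omega\}\qquad(c_\omega\in\Kb,\ \rho_\omega>0),\]
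such that $\{\omega\in Z:a\in\Delta_\omega\}$ is negligible for every $a\in\Kb$. No measurability is required of these choices.
\end{defi}

A subset of an evasive set is evasive. The Archimedean places of an evasive set form a negligible set, because an Archimedean disc meets $\mathbb Q(\sqrt{-1})$.

Phantom sets are evasive. To see this, choose $c_\omega\in K$ with $|c_\omega|_\omega>1$, and take $\rho_\omega=1$. The elements of $\Delta_\omega$ have absolute value greater than $1$. On the other hand, for a fixed $a\in\Kb$, the coefficients of the minimal polynomial of $a$ have absolute value at most $1$ almost everywhere on a phantom set. Hence so does $a$.

\begin{prop}\label{prop:bump}
Let $Z$ be evasive. There is a stable integrable function family $u$ on $\mathbb P^1_K$, equivalent to zero, such that almost everywhere
\[\|u\|_\omega=\one_Z(\omega)\qquad\text{and}\qquad\big((0,u)\cdot(0,u)\big)_\omega=-\one_Z(\omega).\]
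\end{prop}

\begin{proof}
We may suppose $Z\subset\Omega_\fin$. Put $u_\omega=0$ outside $Z$. For $\omega\in Z$, let $f$ be the minimal polynomial of $c_\omega$ over $K_\omega$, let $m$ be its degree, and put $\eta=\rho_\omega^m$. Define
\[u_\omega=\tfrac1m\ln\max\{|f(z)|,\eta\}-\tfrac1m\ln\max\{|f(z)|,e^{-m}\eta\}.\]
This is a difference of two Fubini--Study metrics on $\mathcal O(1)$. One has $0\leqslant u_\omega\leqslant1$ and $u_\omega(c_\omega)=1$, and $u_\omega$ vanishes where $|f|\geqslant\eta$. In particular $u$ is dominated and integrable.

The Monge--Amp\`ere measure of $\ln\max\{|z|,r\}$ is the Dirac mass at the Gauss point of radius $r$. So the function $\ln\max\{|z|,\eta\}-\ln\max\{|z|,e^{-m}\eta\}$ has self-intersection $-m$. Its pull-back by $f$ is $mu_\omega$. By the local projection formula \cite[Proposition 3.5.4]{CM21}, $u_\omega$ has self-intersection $m^{-2}\cdot m\cdot(-m)=-1$.

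Let $F$ be admissible. For almost every $\omega\in Z$ one has $\Delta_\omega\cap F=\varnothing$. Fix such an $\omega$ and put $v=v(\omega)$. Since $F$ is stable under $G$, every root $c$ of $f$ is at distance at least $\rho_\omega$ from $F_v$. For a point $x\neq\infty$ over $F_v$, the map
\[\mathscr H(x)\otimes_{F_v}\Kb_v\longrightarrow\mathscr H(x)\otimes_{F_v}(\Kb_v/F_v)\]
does not increase the tensor seminorm. It sends $z(x)\otimes1-1\otimes c$ to $-1\otimes\bar c$, whose seminorm is the distance from $c$ to $F_v$. Thus $|z-c|(\sigma(x))\geqslant\rho_\omega$ for each root $c$, and $|f|(\sigma(x))\geqslant\eta$. It follows that $R_Fu=0$ almost everywhere, for every $F$. By Proposition~\ref{prop:test}, $u$ is equivalent to zero. In particular it is stable.
\end{proof}

\begin{prop}\label{prop:null}
Let $u$ be a dominated function family on $X$ which is equivalent to zero. Then every non-negligible subset $Z$ of $\{\omega:u_\omega\ne0\}$ contains a non-negligible evasive set.
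\end{prop}

\begin{proof}
Since $u$ is dominated, we may suppose that $Z$ lies in a set of finite measure. The family $u$ vanishes almost everywhere on $\Omega_\infty$, where the points of $X(F)$ are dense. We may therefore suppose that $Z\subset\Omega_0$ or that $Z\subset\Omega_\fin\setminus\Omega_0$.

\textbf{Case 1:} $Z\subset\Omega_0$. By Proposition~\ref{prop:test} (2), for each $\omega\in Z$ there is a point $P^\omega\in X(\KK)$ such that $u(P^\omega)$ does not vanish identically above $\omega$. For fixed $P$, the set $\{\omega\in Z:P^\omega=P\}$ is negligible. There is an injection $\iota:X(\KK)\to\Kb$, for reasons of cardinality. The open discs $\{\iota(P^\omega)\}$, of radius $1$, show that $Z$ is evasive.

\textbf{Case 2:} $Z\subset\Omega_\fin\setminus\Omega_0$. Choose $v=v(\omega)$ above each $\omega\in Z$. The set $U_\omega$ of points of $X(\Kb_v)$ at which $u\ne0$ is open and non-empty. Stratify $(X_{\Kb})_{\mathrm{red}}$ into finitely many locally closed subvarieties, each of which is \'etale over an affine space. After shrinking $Z$ to a non-negligible subset, we may suppose that all the $U_\omega$ meet one stratum $Y$, with \'etale map $q:Y\to\mathbb A^e$.

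By the inverse function theorem, $q(U_\omega\cap Y(\Kb_v))$ contains a product $\Delta_{1,\omega}\times\dots\times\Delta_{e,\omega}$ of non-empty open discs of $\Kb$. For $a\in\Kb^e$, the fibre $q^{-1}(a)$ is a finite subset of $X(\Kb)$. As $u$ is equivalent to zero, the set
\begin{equation}\label{eq:poly}
\{\omega\in Z:a\in\Delta_{1,\omega}\times\dots\times\Delta_{e,\omega}\}
\end{equation}
is negligible.

Either the discs $\Delta_{1,\omega}$ show that $Z$ is evasive, or there is an $a_1\in\Kb$ for which $Z_1=\{\omega\in Z:a_1\in\Delta_{1,\omega}\}$ is not negligible. In the second case we repeat the argument with $Z_1$ and the discs $\Delta_{2,\omega}$, and so on. If the second case occurred $e$ times, the set \eqref{eq:poly} would not be negligible for $a=(a_1,\dots,a_e)$. So the process stops at a non-negligible evasive set.
\end{proof}

\subsection{The criterion}

\begin{proof}[Proof of Theorem B]
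(1) It is clear that (a) implies (b), and (b) implies (c) by Proposition~\ref{prop:bump}. Assume (c). Every subset of a countable union of evasive sets is then $\nu$-measurable. Hence so is every function supported on such a union.

Let $\varphi_0,\dots,\varphi_d$ be integrable adelic families as in (a). Apply Proposition~\ref{prop:stable} (2) to $\varphi_i-\psi_i$. The resulting set $\Phi_i$ is a countable union of evasive sets, so it is $\nu$-measurable. Replacing $\varphi_i$ by $\psi_i$ on $\Phi_i$ gives a stable integrable family $\widetilde\varphi_i$.

Let $Z$ be the set of places at which $\widetilde\varphi_i\ne\widetilde\varphi_i^\sharp$ for some $i$. It lies in a $\sigma$-finite set, on which we choose a finite measure $\nu'$ with the same null sets as $\nu$. Among the countable unions of evasive subsets of $Z$, choose one, $Z'$, with maximal $\nu'$-measure. Then $Z\setminus Z'$ contains no non-negligible evasive set. By Proposition~\ref{prop:null} it is negligible.

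Thus $I_\omega(\varphi)=I_\omega(\widetilde\varphi^\sharp)$ almost everywhere outside $Z'\cup\Phi_0\cup\dots\cup\Phi_d$, which is a countable union of evasive sets. By Theorem~\ref{th:int}, the function $I_\omega(\varphi)$ is $\nu$-measurable. By \eqref{eq:dom}, it is integrable.

(2) Suppose that evasive sets are negligible. Then so are phantom sets, and every adelic family $\varphi$ is stable. Proposition~\ref{prop:null} shows that $\varphi=\varphi^\sharp$ almost everywhere. Conversely, let $Z$ be evasive and let $u$ be given by Proposition~\ref{prop:bump}. If $u$ is of countable type, it vanishes almost everywhere by the uniqueness in Theorem~\ref{th:descent}. Hence $Z$ is negligible.

(3) Suppose that $\operatorname{card}K<\operatorname{add}(\mathcal N)$. The same inequality holds for $\Kb$, since $\operatorname{add}(\mathcal N)$ is uncountable. An evasive set is the union of the null sets $\{\omega:a\in\Delta_\omega\}$ for $a\in\Kb$, so it is null.

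Suppose now that $\operatorname{card}K\geqslant\operatorname{add}(\mathcal N)$, and give $K$ the trivial absolute value at every $\omega\in[0,1]$. There is a non-null set $Z$ which is a disjoint union of null sets $Z_a$ indexed by $a\in K$. The discs $\Delta_\omega=\{a\}$, for $\omega\in Z_a$, show that $Z$ is evasive. Some rational translate of a Vitali set meets $Z$ in a non-null set. This intersection has inner measure zero, so it is evasive and not measurable.
\end{proof}

\begin{rema}
One has $\operatorname{add}(\mathcal N)=\aleph_1$ under the continuum hypothesis, and $\operatorname{add}(\mathcal N)>\aleph_1$ under its negation together with Martin's axiom \cite{MS}. This gives the independence mentioned in the introduction. The conditions in (1) and (2) of Theorem B can differ only if a non-zero finite measure, vanishing on points, is defined on all subsets of some set. They are therefore equivalent if there is no real-valued measurable cardinal.
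\end{rema}

\subsection{Examples}

The first example uses only semi-positive model metrics, and they are measurable without any exceptional set.

\begin{exem}\label{ex:Ct}
Equip $\mathbb C(t)$ with the places of $\mathbb P^1_{\mathbb C}$ and the counting measure. Let $S$ be the induced proper adelic curve on $K=\overline{\mathbb C(t)}$. The set $\Omega_*$ of places above $t=0$ has measure $1$, and $|t|=e^{-1}$ on it.

For $n\geqslant1$, choose $a_n\in K$ with $a_n^2=1+nt$. For $\omega\in\Omega_*$ there is a unique sign $\epsilon_n(\omega)$ such that $|a_n-\epsilon_n(\omega)|_\omega<1$. The map $\epsilon:\Omega_*\to\{\pm1\}^{\mathbb N_{\geqslant1}}$ is measurable. The elements $1+nt$ are independent modulo squares. So each change of finitely many signs is induced by an automorphism of $K/\mathbb C(t)$, and such an automorphism preserves the measure.

Let $B$ be a set of representatives of sign sequences modulo finite changes, and put $Z=\epsilon^{-1}(B)$. Then $\Omega_*$ is the disjoint union of a countably infinite family of translates of $Z$. Hence $Z$ is not $\nu$-measurable. Each fibre of $\epsilon$ is measurable and has infinitely many disjoint translates, so it has measure zero.

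Put $c(\omega)=\sum_n3^{-n}\epsilon_n(\omega)\in\mathbb C$. This function has the same fibres as $\epsilon$. Define a metric family on $\mathcal O_{\mathbb P^1}(1)$ by
\[\varphi_\omega=\begin{cases}\ln\max\{|x_1-c(\omega)x_0|,|tx_0|\}&\text{if }\omega\in Z,\\ \ln\max\{|x_0|,|x_1|\}&\text{otherwise.}\end{cases}\]
It is semi-positive and dominated. Let $z=x_1/x_0$. At a point $z=a\in K$, the family differs from the standard one only if $\omega\in Z$ and $|a-c(\omega)|_\omega<1$. Now $a$ has only finitely many residues at the places of $\Omega_*$. So this happens only on finitely many fibres of $c$, and on each of them $\varphi$ is given by a single formula. The family is therefore adelic, and it agrees almost everywhere with the standard family at each point.

For $\omega\in Z$, the divisors $\operatorname{div}x_0$ and $\operatorname{div}x_1$ have Green functions $g_0=\ln\max\{|z-c(\omega)|,e^{-1}\}$ and $g_1=g_0-\ln|z|$. Their local intersection number is $g_1(\infty)+\int g_0\,c_1(\varphi_\omega)=-1$. It is $0$ at the other places. The local intersection function is thus $-\one_Z$, which is not $\nu$-measurable.

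If we take $Z=\Omega_*$ instead, the function becomes measurable, with integral $-1$. Yet all points have their standard heights, $\varphi^\sharp$ is the standard family, and the intersection number of Theorem A is $0$. So even when the integral of the local intersection function exists, it need not be determined by the values of the metrics at points.
\end{exem}

The second example shows that Theorem A cannot be extended to all families which are not stable.

\begin{exem}\label{ex:BT}
Let $\Omega$ be the two-dimensional sphere with its rotation invariant probability measure. Let $K=\mathbb Q(Y_\omega:\omega\in\Omega)$, and let $|\cdot|_\omega$ be the $Y_\omega$-adic absolute value. Each $a\in K^\times$ has absolute value $1$ outside a finite set. So $S$ is proper and $\Omega$ is phantom. The group $SO(3)$ acts on $S$ by automorphisms.

On $\mathbb P^1$, consider
\[\theta=\ln\max\{|z|,e^{-1}\}-2\ln\max\{|z|,e^{-2}\}+\ln\max\{|z|,e^{-3}\}.\]
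This function vanishes at $0$, at $\infty$ and where $|z|=1$, and its local self-intersection is $-2$. For an arbitrary subset $B\subset\Omega$, put $u^B=\one_B\,\theta$. This family is dominated and integrable. At each point of $\mathbb P^1(\Kb)$ it vanishes above all but finitely many places, so it is adelic. The family $u^\Omega$ is of countable type.

Suppose that there were a bi-additive real pairing on integrable adelic divisors of the form $(0,u)$ which is invariant under the automorphisms of $S$, and which is given on divisors of countable type by the integral of the local intersection function. Then $B\mapsto-\frac12(u^B\cdot u^\Omega)$ would be a finitely additive, rotation invariant function on all subsets of the sphere, with value $1$ on the sphere. This contradicts the Banach--Tarski theorem, which cuts the sphere into two parts, each equidecomposable with the whole \cite{Wa}.
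\end{exem}

We end with arithmetic adelic curves whose field is uncountable. For countable fields, the existence statement below is proved in \cite[\S2.7]{CM21}, and we reduce to the construction given there.

\begin{prop}\label{prop:C}
Let $E$ be a field of characteristic $0$. The following conditions are equivalent.
\begin{enumerate}
\item $E$ has a proper adelic structure such that, for each finitely generated subfield $E_0\subset\overline E$, only finitely many elements of $\overline E$ have bounded height and bounded degree over $E_0$.
\item $\operatorname{card}E\leqslant2^{\aleph_0}$.
\end{enumerate}
In this case the structure can be chosen so that all phantom sets are negligible.
\end{prop}

\begin{proof}
Without Archimedean places, all integers would have height $0$. So (1) implies that $E$ embeds in $\mathbb C$.

Conversely, let $(Y_i)_{i\in I}$ be a transcendence basis of $E$ over $\mathbb Q$. For countable $J\subset I$, the structure on $\mathbb Q(Y_J)$ constructed in \cite[\S2.7]{CM21}, with parameter $\lambda=1$, is proper and satisfies (1). Its Archimedean places form the set $\Omega_{J,\infty}$ of algebraically independent $J$-tuples of complex numbers of modulus $1$, with the Haar measure. Its other places are point masses: the Gauss extensions of the $p$-adic absolute values and the place given by the total degree, each of mass $1$, and the irreducible polynomials. The mass of an irreducible polynomial is positive and does not depend on $J$.

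On $\mathbb Q(Y_I)$, define the non-Archimedean places and the set $\Omega_{I,\infty}$ in the same way. Give $\Omega_{I,\infty}$ the $\sigma$-algebra generated by the coordinates. The unit circle has transcendence degree $2^{\aleph_0}$ over every countable subfield of $\mathbb C$. Hence each projection $\Omega_{I,\infty}\to\Omega_{J,\infty}$ is surjective. Any countable family of measurable sets comes from a single $J$. So the Haar measures define a probability measure on $\Omega_{I,\infty}$.

The restriction of this adelic structure to $\mathbb Q(Y_J)$ gives back the previous structure, together with copies of the trivial absolute value. It is therefore proper. An element algebraic over $\mathbb Q(Y_J)$ keeps its minimal polynomial over $\mathbb Q(Y_I)$, and hence keeps its height. Each $E_0$, with all its algebraic extensions, lies in some $\overline{\mathbb Q(Y_J)}$. So the induced structure on $E$ satisfies (1).

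Finally, up to a null set, a set of non-Archimedean places of finite measure lies above countably many point masses. Above each of these, a fixed element has constant absolute value different from $1$. Hence phantom sets are negligible.
\end{proof}

\begin{thebibliography}{CM20}

\bibitem[Be]{Be} V.~G. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.

\bibitem[BY]{BY} I. Ben Yaacov, \emph{Tensor products of valued fields}, Bull. Lond. Math. Soc. 47 (2015), 42--46.

\bibitem[BGS]{BGS} J.-B. Bost, H. Gillet and C. Soul\'e, \emph{Heights of projective varieties and positive Green forms}, J. Amer. Math. Soc. 7 (1994), 903--1027.

\bibitem[BE]{BE} S. Boucksom and D. Eriksson, \emph{Spaces of norms, determinant of cohomology and Fekete points in non-Archimedean geometry}, Adv. Math. 378 (2021), 107501.

\bibitem[CG]{CG} Y. Cai and W. Gubler, \emph{Abstract divisorial spaces and arithmetic intersection numbers}, arXiv:2409.00611.

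\bibitem[CM20]{CM20} H. Chen and A. Moriwaki, \emph{Arakelov geometry over adelic curves}, Lecture Notes in Math. 2258, Springer, 2020.

\bibitem[CM21]{CM21} H. Chen and A. Moriwaki, \emph{Arithmetic intersection theory over adelic curves}, arXiv:2103.15646. References are to the version of March 2021.

\bibitem[CM24]{CM24} H. Chen and A. Moriwaki, \emph{Positivity in Arakelov geometry over adelic curves}, Progr. Math. 355, Birkh\"auser, 2024. See also arXiv:2207.02033.

\bibitem[DHS]{DHS} P. Destic, N. Hultberg and M. Szachniewicz, \emph{Continuity of heights in families and complete intersections in toric varieties}, arXiv:2412.15988.

\bibitem[Ed]{Ed} G.~A. Edgar, \emph{Measurability in a Banach space}, Indiana Univ. Math. J. 26 (1977), 663--677.

\bibitem[Gu]{Gu} W. Gubler, \emph{Heights of subvarieties over $M$-fields}, in: Arithmetic geometry (Cortona, 1994), Cambridge Univ. Press, 1997, 190--227.

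\bibitem[Ku]{Ku} W. Kubi\'s, \emph{Banach spaces with projectional skeletons}, J. Math. Anal. Appl. 350 (2009), 758--776.

\bibitem[MS]{MS} D.~A. Martin and R.~M. Solovay, \emph{Internal Cohen extensions}, Ann. Math. Logic 2 (1970), 143--178.

\bibitem[Mo]{Mo} A. Moriwaki, \emph{Arithmetic height functions over finitely generated fields}, Invent. Math. 140 (2000), 101--142.

\bibitem[Po]{Po} J. Poineau, \emph{Les espaces de Berkovich sont ang\'eliques}, Bull. Soc. Math. France 141 (2013), 267--297.

\bibitem[Ro]{Ro} A. Robinson, \emph{Complete theories}, North-Holland, 1956.

\bibitem[Se]{Se} A. S\'edillot, \emph{Topological adelic curves: Zariski--Riemann spaces, algebraic coverings, Harder--Narasimhan filtrations and heights}, arXiv:2503.20156.

\bibitem[Wa]{Wa} S. Wagon, \emph{The Banach--Tarski paradox}, Cambridge Univ. Press, 1985.

\bibitem[Zh]{Zh} S. Zhang, \emph{Small points and adelic metrics}, J. Algebraic Geom. 4 (1995), 281--300.

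\end{thebibliography}

\end{document}
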